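# Boundary triples for Dirac operators with general Coulomb-size matrix potentials, and the sharp coupling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a boundary triple for the Dirac operator in $\mathbb R^3$ with an arbitrary measurable Hermitian potential satisfying $|V(x)|\le 1/|x|+C$ near the origin. No symmetry, homogeneity or sign condition is assumed. The deficiency indices are equal and at most $7$, and they can exceed the Coulomb value $4$. The constant $1$ is optimal: for every $\nu>1$, every pair in $\{0,1,\dots,\infty\}^2$ is the pair of deficiency indices for some potential with $|V(x)|\le\nu/|x|$.

## 1. Introduction

Let $V\in L^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$ take values in the Hermitian $4\times4$ matrices, and let $|V(x)|$ denote the operator norm. With the standard Dirac matrices and $m\in\mathbb R$, put
$$H=-i\alpha\cdot\nabla+m\beta+V .$$
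Let $H_{\min}$ be the closure of $H$ on $C_c^\infty(\mathbb R^3\setminus\{0\})^4$. Put $H_{\max}=H_{\min}^*$ and $n_\pm=\dim\ker(H_{\max}\mp i)$. Inner products are antilinear in the first entry, and $\hat x=x/|x|$. The boundary form on $\operatorname{dom}H_{\max}$ is
$$\Omega(\psi,\phi)=\langle\psi,H\phi\rangle-\langle H\psi,\phi\rangle=i\lim_{r\to0}\int_{|x|=r}\psi^*(\alpha\cdot\hat x)\phi\,dS .\tag{1}$$
A *boundary triple* $(\mathbb C^d,\Gamma^+,\Gamma^-)$ is given by a linear surjection $(\Gamma^+,\Gamma^-):\operatorname{dom}H_{\max}\to\mathbb C^{2d}$ such that
$$\Omega(\psi,\phi)=\langle\Gamma^+\psi,\Gamma^-\phi\rangle-\langle\Gamma^-\psi,\Gamma^+\phi\rangle .$$
The self-adjoint extensions of $H_{\min}$ then correspond bijectively to the unitary $d\times d$ matrices $\mathcal U$, through the conditions $i(1+\mathcal U)\Gamma^+\psi=(1-\mathcal U)\Gamma^-\psi$; see [Sch, Ch. 14].

### Previous results

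Cassano and Pizzichillo [CP] constructed a boundary triple for the spherically symmetric potentials
$$V=|x|^{-1}(c_1+c_2\beta-ic_3\,\alpha\cdot\hat x\,\beta),\qquad c_j\in\mathbb R.\tag{2}$$
They remark that no such classification is available for general Hermitian potentials, even when $\nu:=\sup|x||V(x)|<1$. The other results I know are as follows.

* The radial Coulomb operators are analysed in detail in [GM, DR]. For scale-invariant operators without spherical symmetry, the theory of Fuchs-type operators describes the extensions through indicial roots [Le, Kr]. Electrostatic singularities of arbitrary charge are treated in [Xi]. These results require a limiting operator at the origin.
* For general $V$, essential self-adjointness holds when $\nu\le1/2$, and Arai showed that $1/2$ is optimal (see [ELS, §1.3]). When $\nu<1$ there is a *distinguished* self-adjoint extension [Ka, ADV]; see also [Ne, Ar]. These works do not classify the other extensions. (The "maximal domain" statement in [ADV] cannot be read as self-adjointness of $H_{\max}$, which fails for the Coulomb potential with $\nu>\sqrt3/2$.)
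* At $\nu=1$, self-adjoint extensions have been constructed for classes of electrostatic and diagonal potentials [EL, Arr, ELS].

### New results

We consider two hypotheses.

**(A)** $|V(x)|\le\nu/|x|+C$ for $|x|<1$, where $0\le\nu\le1$.

**(B)** $|x|V(x)-V_\infty(\hat x)\to0$ uniformly as $x\to0$, where $V_\infty$ is bounded and measurable on $S^2$, of any size.

Under (A), choose a Hermitian $V_s$ supported in the unit ball such that $|V_s|\le\nu/|x|$ and $V-V_s$ is bounded in that ball. Multiplying $V$ by $\min(1,\nu/(|x||V|))$ achieves this. Under (B), put $V_s=V\mathbf 1_{|x|<1}$. A *zero mode* is a solution of $(-i\alpha\cdot\nabla+V_s)u=0$. Let $\mathcal Z$ be the space of square-integrable zero modes on $\mathbb R^3\setminus\{0\}$. Fix a smooth cut-off $\eta$ supported in the open unit ball and equal to $1$ near $0$.

**Theorem 1.** *Assume (A) or (B).*

1. *The deficiency indices are finite and equal: $n_+=n_-=d$.*
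2. *There are square-integrable zero modes $u_1,\dots,u_d,v_1,\dots,v_d$ on $0<|x|<1$ such that*
$$\Gamma_j^+\psi=-\Omega(\eta v_j,\psi),\qquad \Gamma_j^-\psi=\Omega(\eta u_j,\psi)$$
*define a boundary triple for $H_{\max}$. Every $\psi\in\operatorname{dom}H_{\max}$ satisfies*
$$\psi-\eta\sum_{j=1}^d\big((\Gamma_j^+\psi)u_j+(\Gamma_j^-\psi)v_j\big)\in\operatorname{dom}H_{\min}.$$
3. *Under (A), $d=\dim\mathcal Z$ and $d<8/(3-2\nu)$. In particular $d\le7$, and $d\le4$ if $\nu\le7/10$.*
4. *Under (A) with $\nu<1$, the triple can be chosen so that $\ker\Gamma^+$ is the distinguished domain $\{\psi\in\operatorname{dom}H_{\max}:|x|^{-1/2}\psi\in L^2\}$.*

Case (B) contains all potentials (2), so Theorem 1 recovers the triple of [CP] up to a linear change of coordinates. That case is close to Fuchs-type theory and is included for completeness. The main new case is (A), where there need be no limiting operator. To my knowledge, finiteness of $d$ for general $V$ is new when $1/2<\nu\le1$, and at $\nu=1$ even the existence of a self-adjoint extension is new.

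**Theorem 2.** *Let $\nu>1$ and $d_+,d_-\in\{0,1,\dots,\infty\}$. There is a Hermitian $V$ with $|V(x)|\le\nu/|x|$ and $(n_+,n_-)=(d_+,d_-)$.*

Thus above the constant $1$ there may be no self-adjoint extension, and hence no boundary triple.

**Theorem 3.** *There is a Hermitian $V$ with $|V(x)|\le0.99/|x|$ and $d\ge5$.*

The largest value of $d$ under (A) is therefore $5$, $6$ or $7$. I do not determine which.

The proofs borrow some classical ideas. Indefinite Lyapunov functions come from the theory of exponential dichotomies. Moving solutions between modes is in the spirit of Meshkov [Me] and of the Mañé–Bochi exchange of Lyapunov directions [Bo]. Unequal deficiency indices are familiar for first-order ordinary differential systems; see [LM].

## 2. Passing to a cylinder

Let $\mathfrak h=L^2(S^2)^4$, with norm written $|\cdot|$. For $\omega\in S^2$ put
$$s=\sigma\cdot\omega,\qquad J=\alpha\cdot\omega=\begin{pmatrix}0&s\\ s&0\end{pmatrix},\qquad K=1+\sigma\cdot(-ix\times\nabla),$$
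where $K$ acts on both two-spinor components. We use the following standard facts [Th, §4.6].

* We have $-i\alpha\cdot\nabla=-iJ(\partial_r+r^{-1}-r^{-1}K)$ and $J^2=1$. The operator $J$ anticommutes with $K$ and $\beta$.
* The eigenvalues of $K$, called *levels*, are the nonzero integers $k$. On two-spinors, level $k$ is the irreducible representation of spin $|k|-\frac12$. So it has dimension $4|k|$ in $\mathfrak h$.
* The finite sums of eigenvectors of $K$ are exactly the polynomial spinors on $S^2$.

Let $S=\operatorname{sgn}K$, with eigenspaces $\mathfrak h_\pm$. Let $P_N$ be the projection onto $|K|\le N$.

For $r=e^{-t}$ set
$$f(t,\omega)=rJ\psi(r\omega),\qquad A(t,\omega)=rJV_s(r\omega)J,\qquad W=iJA,\qquad \mathcal L=\partial_t-K-W .$$
Then $\|\psi\|^2=\int e^{-t}|f|^2dt$, and $-i\alpha\cdot\nabla+V_s$ becomes $ie^tJ\mathcal L$. The function $A$ is Hermitian, bounded, and zero for $t<0$. Conversely, every such $A$ with $|A|\le\nu$ defines a potential with $|V|\le\nu/|x|$.

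Write $[f,g]=\langle f,Jg\rangle_{\mathfrak h}$. Since $(K+W)^*J+J(K+W)=0$,
$$[f,g]'=[\mathcal Lf,g]+[f,\mathcal Lg].\tag{3}$$
By Fourier transformation, $\partial_t-K$ is a bijection from $H^1(\mathbb R\times S^2)$ onto $L^2$, and
$$\|(\partial_t-K)f\|^2=\|f'\|^2+\|Kf\|^2 .\tag{4}$$
Moreover, $f\in L^2$ and $(\partial_t-K)f\in L^2$ imply $f\in H^1$.

Put $w=\min(1,e^{-t})$. Let $T$ be the closure of $iw^{-1}J\mathcal L$ on $C_c^\infty(\mathbb R\times S^2)^4$ in $L^2(\mathbb R,w\,dt;\mathfrak h)$, whose norm is $\|\cdot\|_w$. Then $T$ is symmetric.

Elements of $\operatorname{dom}H_{\max}$ are locally $H^1$ away from the origin, and elements of $\operatorname{dom}T^*$ are locally $H^1$. If they vanish near $r=0$, they lie in the respective minimal domains, by cutting off at infinity and mollifying. In the unit ball the two operators differ by a bounded Hermitian term. Hence
$$\operatorname{dom}H_{\max}/\operatorname{dom}H_{\min}\cong\operatorname{dom}T^*/\operatorname{dom}T=:\mathcal B .$$
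By (3), both boundary forms equal $i\mathfrak b$, where
$$\mathfrak b(f,g)=\lim_{t\to\infty}[f(t),g(t)].$$
This also proves (1). By von Neumann's decomposition, $\mathfrak b$ is nondegenerate on $\mathcal B$, and its positive and negative indices are $n_+$ and $n_-$.

For $t<0$ a zero mode equals $e^{tK}f(0)$. With either weight, $1$ or $e^{-t}$, it is square integrable there exactly when $f(0)\in\mathfrak h_+$. Thus $\mathcal Z=\ker T^*$.

**Lemma 4.** *If $f\in\mathcal Z$ and $f(0)=0$, then $f=0$.*

*Proof.* The function $f$ vanishes for $t<0$. Let $b>1$ and $\varphi=\kappa(b-t)^2$. Expanding the square and integrating by parts gives
$$\|e^\varphi(\partial_t-K)g\|^2\ge2\kappa\|e^\varphi g\|^2$$
for compactly supported $g\in H^1$. Take $g=\theta f$, where $\theta=1$ for $t\le b-1$ and $\theta=0$ for $t\ge b$. This yields $(\sqrt{2\kappa}-\|W\|_\infty)\|f\|_{L^2(t<b-1)}\le\|\theta'f\|$ for large $\kappa$. Let $\kappa\to\infty$. ∎

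## 3. Proof of Theorem 1

We show that $T$ has closed range and $\dim\mathcal Z<\infty$, and then construct the triple.

### 3.1. Closed range under (A)

Let $f$ be a test function and $F=\mathcal Lf$. Since $\|W(t)\|\le1$,
$$\operatorname{Re}\langle Sf,(S+W)f\rangle=\tfrac12|(S+W)f|^2+\tfrac12\big(|f|^2-|Wf|^2\big)\ge\tfrac12|(S+W)f|^2 .$$
Consequently
$$\tfrac12\langle f,Sf\rangle'\ge\langle f,(|K|-1)f\rangle+\tfrac12|(S+W)f|^2-|f||F| .$$
Integrating over $\mathbb R$ gives
$$\mathcal E:=\int\big(|P_1^\perp f|^2+|(S+W)f|^2\big)dt\le2\|f\|_w\|Tf\|_w .\tag{5}$$
As $W=0$ for $t<0$, we have $\int_{t<0}|f|^2\le\mathcal E$. Since $P_1K=P_1S$, we also have $P_1f'=P_1(S+W)f+P_1F$. Hence
$$\int|P_1f'|^2\le2\mathcal E+2\|Tf\|_w^2 .$$
For $t>0$,
$$|P_1f(t)|^2\le2\int_{-1}^0|f|^2+2(1+t)\int|P_1f'|^2 .$$
Integrate this against $e^{-t}$ and add the parts controlled by $\mathcal E$. We obtain $\|f\|_w^2\le C(\mathcal E+\|Tf\|_w^2)$. With (5), this gives $\|f\|_w\le C\|Tf\|_w$. So $T$ is injective and has closed range.

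### 3.2. The dimension bound under (A)

Let $E\subset\mathcal Z$ have finite dimension $n\ge1$. Let $G(t)$ be the matrix of the form $\langle f(t),Sf(t)\rangle$ in a fixed basis of $E$. Since $f(0)\in\mathfrak h_+$, Lemma 4 gives $G(0)>0$. For $f\in E$,
$$\tfrac12\langle f,Sf\rangle'\ge\langle f,(|K|-\nu)f\rangle\ge0 ,\tag{6}$$
so $G(t)>0$ for all $t\ge0$.

For almost every fixed $t>0$, choose a basis $f_1,\dots,f_n$ of $E$ which is orthonormal for this form and for which the $\mathfrak h_+$-components $g_j$ of $f_j(t)$ are orthogonal. This is possible by simultaneous diagonalisation. Then $|g_j|\ge1$.

Let $k_1\le k_2\le\cdots$ be the positive eigenvalues of $K$, with multiplicity. By (6) and the min–max principle,
$$\tfrac12(\log\det G)'\ge\sum_j\langle g_j,(K-\nu)g_j\rangle\ge\sum_{j=1}^n(k_j-\nu)\ge(2-\nu)n-4 .$$
The last step uses that level $1$ has dimension $4$. Therefore
$$\operatorname{tr}G(t)\ge n(\det G(t))^{1/n}\ge c\,e^{2(2-\nu-4/n)t}.$$
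But $\int_0^\infty e^{-t}\operatorname{tr}G\,dt<\infty$. Hence $2-\nu-4/n<\frac12$, that is, $n<8/(3-2\nu)$.

### 3.3. Case (B)

Here $W(t)\to W_\infty$ in norm. The operator $K+W_\infty$ has compact resolvent, and the resolvent at $z$ has norm at most $(|\operatorname{Im}z|-\|W_\infty\|)^{-1}$ for large $|\operatorname{Im}z|$. It is therefore bounded on the line $\operatorname{Re}z=\gamma$ for all $\gamma$ outside a discrete set.

For such $\gamma$, Plancherel's theorem and absorption of $W-W_\infty$ give
$$\|e^{-\gamma t}f\|\le C\|e^{-\gamma t}\mathcal Lf\|\tag{7}$$
whenever both sides are finite and $f$ is supported in $t>t_\gamma$, with $t_\gamma$ large.

First take $|\gamma|<\frac12$. Combine (7) with (4) on $t<0$ by a partition of unity. For a compact interval $I$ this gives
$$\|f\|_w\le C\|Tf\|_w+C\|f\|_{L^2(I\times S^2)},\qquad f\in\operatorname{dom}T .$$
Restriction to $I\times S^2$ is compact with respect to the graph norm, by Rellich's theorem. So $T$ has closed range.

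Next take $\gamma>\frac12$ and apply the same partition to $f\in\mathcal Z$. It shows that, for a suitable $I$, the norm of $f$ in $L^2(I\times S^2)$ controls its $L^2$ norm on every compact set. By ellipticity it controls its norm in $H^1(I\times S^2)$. Rellich's theorem gives $\dim\mathcal Z<\infty$.

### 3.4. The triple

This step is standard extension theory. Let $\mathcal Z'\cong\mathcal Z/\ker T$ be the image of $\mathcal Z$ in $\mathcal B$, and put $d=\dim\mathcal Z'$. The form $\Omega$ vanishes on $\mathcal Z'$.

Suppose that $\Omega(u,f)=0$ for all $u\in\mathcal Z$. Then $T^*f\in(\ker T^*)^\perp=\operatorname{ran}T$, so $f\in\operatorname{dom}T+\mathcal Z$. Thus $\mathcal Z'$ is its own annihilator. Hence $\dim\mathcal B=2d$ and $n_+=n_-=d$. This proves statement 1. Under (A) we have $\ker T=0$, so §3.2 proves statement 3.

Let $u_1,\dots,u_d\in\mathcal Z$ represent a basis of $\mathcal Z'$. By Lemma 4, restriction to $t<0$ is injective on $\mathcal Z$. So there are $g_j\perp\ker T$, supported in $t\le0$, with $\langle u_i,g_j\rangle_w=\delta_{ij}$. By the closed range theorem we can solve $T^*v_j=g_j$.

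The $v_j$ are zero modes for $t>0$, and $\Omega(u_i,v_j)=\delta_{ij}$. After replacing $v_j$ by $v_j+\frac12\sum_k\Omega(v_k,v_j)u_k$, we also have $\Omega(v_i,v_j)=0$. The $u_j,v_j$ now form a basis of $\mathcal B$ whose coordinate functionals are $\Gamma^+_j,\Gamma^-_j$. Expanding $\Omega$ in this basis proves statement 2.

Finally assume (A) with $\nu<1$. By (4) and a Neumann series, $\mathcal L:H^1\to L^2$ is bijective. Put $\mathcal R=\operatorname{dom}T^*\cap L^2(dt)$. Then $\mathcal R\cap\mathcal Z=0$. Also $\operatorname{dom}T\subset\mathcal R$, because $(1-\nu)\|f\|\le\|\mathcal Lf\|\le\|Tf\|_w$ for test functions.

We may solve $T^*v_j=g_j$ with $v_j\in\mathcal R$. The form $\Omega$ vanishes on $\mathcal R$, because $[f,g]$ is integrable there, so the correction of $v_j$ is zero. Hence $\mathcal R=\ker\Gamma^+$. Since $\int|f|^2dt=\int|\psi|^2|x|^{-1}dx$, statement 4 follows. ∎

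## 4. Exact shears

For Theorems 2 and 3 we need to move solutions between levels exactly, using only multiplication operators. The key is that a potential acting on one two-spinor component gives a triangular system.

For $|\lambda|\le1$, the choice $A=-i\lambda J\beta$ gives $\mathcal L=\partial_t-\Lambda$ with $\Lambda=K+\lambda\beta$. We call an interval carrying this potential a *drift*.

Let $Q(\omega)$ be a Hermitian $2\times2$ matrix polynomial, and let $\hat Q$ be $\operatorname{diag}(Q,0)$ or $\operatorname{diag}(0,Q)$. The operator $B=iJ\hat Q$ maps one two-spinor component to the other by multiplication with $isQ$, and annihilates the other component. Its *resonant part* is
$$X=\sum_\rho\Pi_\rho B\Pi_\rho ,$$
where $\Pi_\rho$ are the eigenprojections of $\Lambda$. It commutes with $\Lambda$ and satisfies $X^2=0$, $\|X\|\le\|B\|$ and $X=-JX^*J$. Fix $N$ and put
$$\tilde B=X+P_N^\perp(B-X)P_N^\perp .$$

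**Lemma 5.** *For every $\varepsilon>0$ there are $\ell>0$, a real $\chi\in C_c^\infty(0,\ell)$, and a smooth family of finite-rank operators $Y(t)$ such that*
$$\int\chi=1,\qquad|\chi|\,\|B\|\le\varepsilon,\qquad Y^2=0,\qquad\|Y\|\le1,\qquad Y(0)=Y(\ell)=0,$$
*and, for $A=-i\lambda J\beta+\chi\hat Q$,*
$$(1-Y)\mathcal L=(\partial_t-\Lambda-\chi\tilde B)(1-Y).\tag{8}$$

*Proof.* Both $B$ and $B^*$ preserve polynomials. Hence $B_0=B-\tilde B$ is a finite sum of blocks $\Pi_\rho B_0\Pi_{\rho'}$ with $\rho\ne\rho'$. Choose a real $\chi_0\in C_c^\infty(0,1)$ with $\int\chi_0=1$ and $\int\chi_0(t)e^{(\rho'-\rho)t}dt=0$ for these finitely many pairs. For a large integer $\ell$ put
$$\chi(t)=\frac1\ell\sum_{j=0}^{\ell-1}\chi_0(t-j),\qquad Y(t)=\int_0^t\chi(\tau)\,e^{(t-\tau)\Lambda}B_0e^{-(t-\tau)\Lambda}d\tau .$$
Then $Y$ vanishes at the integers, and both $\chi$ and $Y$ are $O(1/\ell)$. Moreover $Y'=\Lambda Y-Y\Lambda+\chi B_0$. Any product of two of $Y,B,\tilde B$ is zero, by triangularity. Expanding both sides now gives (8). ∎

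We call such an interval a *shear*. Suppose that a subspace $\mathcal Y\subset\operatorname{ran}P_N$ reduces $\Lambda$ and $X$. Then it reduces $\tilde B$, and $\tilde B=X$ on $\mathcal Y$. Each solution of $y'=(\Lambda+\chi X)y$ in $\mathcal Y$ gives a zero mode $(1+Y)y$ with the same endpoint values. So the transfer matrix across the shear on $\mathcal Y$ is exactly
$$e^{\ell\Lambda}(1+X).\tag{9}$$

We now compute some resonant parts. Put $z=\omega_3$ and $\zeta=\omega_1+i\omega_2$, and let $p_k$ be the Legendre polynomial of degree $k-1$. The two-spinors of level $k\ge1$ and magnetic quantum number $\pm\frac12$ are the multiples of
$$e_k^+=\big(kp_k(z),\,-\zeta p_k'(z)\big),\qquad e_k^-=\big(\bar\zeta p_k'(z),\,kp_k(z)\big).$$
Up to sign, these are the columns of $\sigma\cdot\nabla$ applied to the zonal solid harmonic of degree $k$.

Let $U_k^\pm$ and $L_k^\pm$ be the normalisations of $(e_k^\pm,0)$ and $(0,e_k^\pm)$. Let $\mathcal G^\pm$ be the space with ordered basis
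$$L_1^\pm,U_1^\pm,L_2^\pm,U_2^\pm,\dots,L_N^\pm,U_N^\pm,$$
and let $E^\pm_{jj'}$ be its matrix units. Put
$$\mathcal G=\mathcal G^+\oplus\mathcal G^-,\qquad\mathcal Y^\pm=\mathcal G^\pm\oplus J\mathcal G^\pm,\qquad\mathcal Y=\mathcal Y^+\oplus\mathcal Y^- .$$
The basis of $\mathcal Y$ consists of the vectors above and their images under $J$.

**Lemma 6.** *Every real multiple of each of the following is realised by a shear for which $\mathcal Y$ reduces $X$.*

* (a) *$X|_{\mathcal G}=iE^+_{jj'}$ or $X|_{\mathcal G}=iE^-_{jj'}$, for any $|j-j'|=1$, with $\lambda\in\{0,\frac12\}$.*
* (b) *$X|_{\mathcal G}=E^+_{jj'}-E^-_{jj'}$, for any $|j-j'|=1$, with $\lambda\in\{0,\frac12\}$.*
* (c) *The map $L_1^\pm\mapsto iJL_1^\pm$, or the map $JL_1^\pm\mapsto iL_1^\pm$, acting for both signs and annihilating the other basis vectors, with $\lambda=1$.*

*In (a) and (b), $X$ preserves $J\mathcal G$ and is determined there by $X=-JX^*J$.*

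*Proof.* For $\lambda\in\{0,\frac12\}$ we have $\operatorname{sgn}\Lambda=S$, so $X$ preserves $\mathfrak h_\pm$. The vector $U_k^\pm$ has the same $\Lambda$-eigenvalue as $L_k^\pm$ when $\lambda=0$, and as $L_{k+1}^\pm$ when $\lambda=\frac12$.

With real polynomials $q_0,q_1,q_2$ in $z$, take $Q=q_0s+q_1+q_2(\omega_1\sigma_2-\omega_2\sigma_1)$. This preserves magnetic quantum numbers, and
$$isQ=iq_0+iq_1s+q_2(zs-\sigma_3).$$
Direct multiplication gives
$$\langle e_l^\pm,isQe_k^\pm\rangle=\int_{S^2}\big(iq_0\pi_0\pm iq_1\pi_1\pm q_2\pi_2\big),$$
where
$$\pi_0=(e_l^+)^*e_k^+,\qquad\pi_1=(e_l^+)^*se_k^+,\qquad\pi_2=z\pi_1-(e_l^+)^*\sigma_3e_k^+ .$$
These are real polynomials in $z$ of exact degrees $k+l-2$, $k+l-1$ and $k+l$. Indeed, their leading coefficients are that of $p_kp_l$ multiplied by $k+l-1$, $(2k-1)(2l-1)$ and $(2k-1)(2l-1)$, respectively.

For fixed $l-k$, different values of $k$ give different degrees. So the three real integrals $\int q_j\pi_j$ can be prescribed independently for finitely many $k$. When $\lambda=\frac12$, we set the coefficients between levels $N$ and $N+1$ to zero, so that $\mathcal Y$ reduces $X$. This gives (a) and (b).

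For (c), take $\lambda=1$ and $Q$ a real constant. Then $B$ maps level $k$ to level $-k$. The only resonance is between lower level $1$ and upper level $-1$. ∎

Finally, note that
$$\begin{pmatrix}1&0\\ i&1\end{pmatrix}\begin{pmatrix}1&i\\ 0&1\end{pmatrix}\begin{pmatrix}1&0\\ i&1\end{pmatrix}=\begin{pmatrix}0&i\\ i&0\end{pmatrix}.\tag{10}$$
By (9) and (10), concatenating shears of type (a) produces any permutation of the basis lines of $\mathcal G^+$ and, independently, of $\mathcal G^-$. Their images under $J$ are permuted in the same way. Three shears of type (c) exchange the lines of $L_1^\pm$ and $JL_1^\pm$.

## 5. Proof of Theorem 3

Let $\nu=0.99$, $N=2$ and $\gamma_k=\sqrt{k^2-\nu^2}$. Then
$$4\gamma_1+\gamma_2<2.31 .\tag{11}$$
All shears in this section have $\lambda\in\{0,\frac12\}$ and $\varepsilon=\frac14$, so $|A|\le\nu$.

Say that five zero modes are *in position* at a given time if their values span five distinct basis lines of $\mathcal G$, four of level $1$ and one of level $2$. We will let them take turns at level $2$.

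**Step 1: changing the mode at level 2.** Let $g,g'$ be normalised level-$2$ two-spinors with magnetic numbers $\mu,\mu'$, where $|\mu-\mu'|\ge2$. Take $\lambda=0$ and
$$Q=c\,sg'g^*+\bar c\,g(g')^*s,\qquad c\in\mathbb C .$$
Formula (9) applies on all of $\operatorname{ran}P_2$. The two terms of $Q$ shift magnetic numbers by $\pm(\mu'-\mu)$, so $X$ annihilates level $1$. Since $|2\mu-\mu'|\ge\frac52$, the level-$2$ part of $isQg$ is $ic\big(\int g^*g\,(g')^*g'\big)g'$. This is an arbitrary multiple of $g'$.

Two such shears therefore send $(g,0)$ to $(g,g')$ and then to $(0,g')$, up to scalar factors, and preserve every line in level $1$. The same holds with the components interchanged. Following the chain $\frac12,-\frac32,\frac32,-\frac12$ in either direction, we can move the level-$2$ mode between $\mathcal G^+$ and $\mathcal G^-$.

Combining this with the permutations of §4, we can exchange the level-$2$ mode with any of the other four. Only finitely many fixed concatenations are needed.

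**Step 2: slow growth.** Let $A=\operatorname{diag}(a(t),b(t))$ with real scalar blocks. For $e=U_k^\pm$, the function $xe+iyJe$ is a zero mode when
$$x'=kx-by,\qquad y'=-ky+ax .$$
For $e=L_k^\pm$ the same holds with $a$ and $b$ interchanged. Start from $(x,y)=(1,0)$ and use $a=b=\nu$ for a time $\ell$. Then
$$x=\cosh\gamma_k\ell+\frac k{\gamma_k}\sinh\gamma_k\ell,\qquad y=\frac\nu{\gamma_k}\sinh\gamma_k\ell,$$
so $0\le y\le x\le Ce^{\gamma_k\ell}$.

We remove $y$ in a time independent of $\ell$. On a further interval, written $[0,\ell_0]$, take $b=0$. The pair $(x,y)$ becomes
$$\Big(e^{k\ell_0}x,\ e^{-k\ell_0}\big(y+x\textstyle\int ae^{2kt}\big)\Big)\ \text{ for }U_k^\pm,\qquad\Big(e^{k\ell_0}\big(x-y\textstyle\int ae^{-2kt}\big),\ e^{-k\ell_0}y\Big)\ \text{ for }L_k^\pm .$$
For a fixed large $\ell_0$, the two moments $\int ae^{2kt}$, $k=1,2$, can take any values in $[-1,1]$ with $|a|\le\frac12$. To see this, translate to $[\ell_0-1,\ell_0]$ two bounded functions on $[0,1]$ dual to $e^{2t}$ and $e^{4t}$.

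Choose these moments so that $y=0$ for the vectors $U_k^\pm$. For the vectors $L_k^\pm$ we still have $0\le y\le x$. A second such interval, with $a=0$, removes their $y$-components and keeps $y=0$ for the $U_k^\pm$.

Altogether, each basis vector of level $k\in\{1,2\}$ is multiplied by a positive number at most $Ce^{\gamma_k\ell}$, with $C$ independent of $\ell$.

**Step 3: iteration.** Start with five modes in position at $t=0$. Alternate Steps 1 and 2 so that the modes occupy level $2$ in cyclic order. Five rounds take a time between $5\ell$ and $5\ell+C$. They multiply the norm of each mode by at most $Ce^{(4\gamma_1+\gamma_2)\ell}$. By (11), this is at most $e^{2.4\ell}$ for a fixed large $\ell$.

Thus all five modes are $O(e^{0.48t})$. Their values at $0$ are independent and lie in $\mathfrak h_+$, so they extend to independent elements of $\mathcal Z$. By Theorem 1, $d\ge5$. ∎

## 6. Proof of Theorem 2

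Fix $\nu>1$ and $\varepsilon=\min(\nu-1,\frac1{12})$. For given $N\ge2$, a *word* is a finite concatenation of drifts and of shears from Lemma 6. Put $Y=0$ on drifts.

Along a word we have $|A|\le\nu$. By (8), the function $\tilde f=(1-Y)f$ satisfies
$$\tilde f'=(K+\tilde W)\tilde f+(1-Y)\mathcal Lf,\qquad\tilde W=\lambda\beta+\chi\tilde B,\qquad\|\tilde W\|\le\tfrac54 .\tag{12}$$
At every junction, $\tilde f=f$. The space $\mathcal Y$ reduces $J$, $K$ and $\tilde W$. The homogeneous evolution on $\mathcal Y$ preserves $[\cdot,\cdot]$.

Let $SU(\mathcal Y^\pm)\cong SU(2N,2N)$ be the group of maps of $\mathcal Y^\pm$ that preserve $[\cdot,\cdot]$ and have determinant one.

**Lemma 7.** *Every element of $SU(\mathcal Y^+)\times SU(\mathcal Y^-)$ is the transfer matrix of a word.*

*Proof.* Let $\mathcal S$ be the semigroup of transfer matrices on $\mathcal Y$. By the exchanges at the end of §4, it contains a matrix $R$ which exchanges every basis line with its image under $J$. The entries of $R$ lie in $\mathbb R\cup i\mathbb R$.

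If $Re=cJe$ and $RJe=c'e$ for a basis vector $e$, preservation of the form gives $\bar cc'=1$. Hence $cc'=\pm1$, so $R^4=1$ and $R^{-1}\in\mathcal S$. Since $R\Lambda R^{-1}=-\Lambda$, all the matrices $e^{-\ell\Lambda}$ lie in $\mathcal S$.

By (9), $\mathcal S$ therefore contains the one-parameter groups $e^{cX}=1+cX$ from Lemma 6. So it contains the connected Lie group whose real Lie algebra $\mathfrak g$ is generated by these $X$.

Relative to $\mathcal G^+\oplus J\mathcal G^+$, the algebra $\mathfrak{su}(\mathcal Y^+)$ consists of the matrices
$$\begin{pmatrix}Z&iM_1\\ iM_2&-Z^*\end{pmatrix},\qquad M_j=M_j^*,\quad\operatorname{tr}Z\in\mathbb R .$$
The commutator of two elements (a) gives $E^+_{jj}-E^+_{j'j'}$. Commuting this with (b) isolates $E^+_{jj'}$. So $\mathfrak g$ contains all blocks $Z\in\mathfrak{sl}(2N,\mathbb C)$, acting as zero on $\mathcal Y^-$.

Commuting these with (c) gives a nonzero block $M_1$ and a nonzero block $M_2$, again acting only on $\mathcal Y^+$. The action $M\mapsto ZM+MZ^*$ of $\mathfrak{sl}(2N,\mathbb C)$ on Hermitian matrices is irreducible, so all $M_1$ and $M_2$ occur. Their commutators supply the real trace. Hence $\mathfrak{su}(\mathcal Y^+)\subset\mathfrak g$. The same argument applies to $\mathcal Y^-$, and both groups are connected. ∎

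The next lemma keeps a chosen space of zero modes bounded and forces every other component to become small. For an interval $I\subset[0,\infty)$ write
$$\|f\|_I^2=\int_I\big(e^{-t}|f|^2+e^t|\mathcal Lf|^2\big)dt .$$
This is the graph norm of $T^*$ restricted to $I$.

**Lemma 8.** *Let $\mathcal X\subset\mathcal Y^+$ be $J$-invariant, with $J$ indefinite on $\mathcal Y^+\ominus\mathcal X$. There is a constant $C_0$ with the following property. For all $a\ge0$ and $\delta>0$, there are arbitrarily large $b$, a word on $[a,b]$, and a finite set $\mathcal T\subset[a,b]$ containing $a$ and $b$, such that:*

1. *For each $x\in\mathcal X$ there is a zero mode on $[a,b]$ that equals $x$ at all times in $\mathcal T$ and is bounded by $C_0|x|$.*
2. *For each $f\in H^1([a,b]\times S^2)^4$ there is $\tau\in\mathcal T$ with $\operatorname{dist}(f(\tau),\mathcal X)\le\delta\|f\|_{[a,b]}$.*

*Proof.* Constants $C$ below are independent of $a,b,\delta$ and $f$.

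**Hyperbolic words.** Let $\xi$ be a unit vector in $\mathcal Y^+\ominus\mathcal X$ or in $\mathcal Y^-$ with $[\xi,\xi]=0$. Define $G_\xi$ by
$$G_\xi\xi=e^{-2\ell}\xi,\qquad G_\xi J\xi=e^{2\ell}J\xi,\qquad G_\xi=1\ \text{ on }\{\xi,J\xi\}^\perp .$$
It fixes $\mathcal X$ pointwise, and $G_\xi^{-1}=G_{J\xi}$.

We claim that $G_\xi$ is realised by a word of duration $2\ell+O(1)$ as $\ell\to\infty$. Say $\xi\in\mathcal Y^+$; the other case is the same. Let $R_1$ be the identity on the plane spanned by $L_1^+$ and $JL_1^+$, and $iJ$ on its orthogonal complement in $\mathcal Y$. Then
$$R_1^{-1}e^{\ell K}R_1e^{\ell K}$$
equals $e^{2\ell K}$ on that plane and the identity on its complement. By Witt's theorem it is conjugate to $G_\xi$ by an element of $SU(\mathcal Y^+)$ independent of $\ell$. Lemma 7 realises $R_1^{\pm1}$ and the conjugating matrices by fixed words. This proves the claim.

By indefiniteness, finitely many such vectors $\xi$ span $\mathcal Y\ominus\mathcal X$. Fix them, and fix $\ell\ge1$ so large that the words for all their $G_\xi^{\pm1}$ have durations in $[2\ell,3\ell]$.

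**Excursions.** Let $D$ be the duration of the word for $G_\xi$. Given a starting time $t_0\ge0$, let $n$ be the least positive integer with $4\ell n\ge t_0+nD$. Put $t_1=t_0+nD$, so that
$$t_1\le4\ell n\le t_1+4\ell .$$
A *$\xi$-excursion* consists of $n$ copies of the word for $G_\xi$, followed by $n$ copies of the word for $G_\xi^{-1}$.

Let $\Phi(t)$ be the fundamental matrix of (12) on $\mathcal Y$ with $\Phi(t_0)=1$. It returns to $1$ at the end of the excursion. On the $j$-th outward word, $e^{-t}\|\Phi\|^2\le Ce^{-(n-j)\ell}$. On the $j$-th return word, $e^{-t}\|\Phi\|^2\le Ce^{-4j\ell}$. Also $\Phi(t_1)\xi=e^{-2\ell n}\xi$. Therefore, over the excursion,
$$\int e^{-t}\|\Phi\|^2dt\le C,\qquad|\Phi(t)\xi|\le Ce^{-t/2}\ \text{ on }[t_1,t_1+1],\qquad\|\Phi(t)|_{\mathcal X}\|\le C .\tag{13}$$

A *cycle* consists of one excursion for each chosen $\xi$. Run cycles consecutively from time $a$. Let $b$ be the end of one of them, and let $\mathcal T$ be the set of endpoints of the cycles. The zero modes $(1+Y)\Phi x$ prove statement 1.

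**The component in $\mathcal Y\ominus\mathcal X$.** Let $I$ be a cycle starting at $\tau$. By (12),
$$[\Phi\xi,\tilde f]'=[\Phi\xi,(1-Y)\mathcal Lf].$$
Integrate from $\tau$ to $t$, and average $t$ over the interval $[t_1,t_1+1]$ of the $\xi$-excursion. By (13) and Cauchy–Schwarz, $|[\xi,f(\tau)]|\le C\|f\|_I$. The vectors $J\xi$ span $\mathcal Y\ominus\mathcal X$, so
$$|P_{\mathcal Y\ominus\mathcal X}f(\tau)|\le C\|f\|_I .\tag{14}$$
Here $P_{\mathcal V}$ denotes the orthogonal projection onto a subspace $\mathcal V$.

**The component in $\mathcal Y^\perp$.** The space $\mathcal Y$ contains the levels $\pm1$, so $|K|\ge2$ on $\mathcal Y^\perp$. Let $\tau\in\mathcal T\cap[a+1,b-1]$. Take a cut-off $\theta$ supported in $[a,b]$ and equal to $1$ on $[a+1,b-1]$, with $0\le\theta\le1$ and $|\theta'|\le2$. Put
$$\varphi=e^{-5|t-\tau|/8},\qquad g=\theta\varphi P_{\mathcal Y^\perp}\tilde f .$$
By (4) and (12),
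$$2\|g\|\le\|(\partial_t-K)g\|\le\big(\tfrac54+\tfrac58\big)\|g\|+2\|\varphi\theta\mathcal Lf\|+2\|\varphi\theta'f\| .$$
Since $\frac54+\frac58<2$, the first term on the right can be absorbed. Using $|g(\tau)|^2\le\|g\|\|g'\|$ and (4), we obtain
$$|P_{\mathcal Y^\perp}f(\tau)|\le C\Big(e^{-\tau/2}+e^{a/2-5(\tau-a)/8}+e^{b/2-5(b-\tau)/8}\Big)\|f\|_{[a,b]} .\tag{15}$$

**Choice of $b$.** Among any $M$ cycles, one satisfies $\|f\|_I\le M^{-1/2}\|f\|_{[a,b]}$. Choose $M$ so that (14) is at most $\frac\delta2\|f\|_{[a,b]}$ for such a cycle. Select $M$ cycles so late that the first two terms of (15) contribute at most $\frac\delta4\|f\|_{[a,b]}$ at their starting times. For all sufficiently large $b$, the third term contributes at most the same amount. This proves statement 2. ∎

**Proof of Theorem 2.** For $n\ge1$ take $N=n+1$, and let $\mathcal X_n=\mathcal X_n^+\oplus\mathcal X_n^-$, where
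$$\mathcal X_n^\pm=\operatorname{span}\{U_k^+\pm JU_k^+:\ 1\le k\le\min(n,d_\pm)\}.$$
These spaces increase with $n$, and $J=\pm1$ on $\mathcal X_n^\pm$. Lemma 8 applies to $\mathcal X_n$; call its constant $C_n$.

Starting from $a_1=0$, use that lemma with $\delta=1/n$ to define $A$ on $[a_n,a_{n+1}]$. Choose $a_{n+1}\ge a_n+1$ so large that $C_{n+1}\le e^{a_{n+1}/4}$. Put $A=0$ for $t<0$. The resulting potential satisfies $|V|\le\nu/|x|$.

For $x\in\mathcal X_n$, the zero modes from Lemma 8 join to a zero mode $\phi_x$ on $[a_n,\infty)$, and $\phi_x=O(e^{t/4})$. After a cut-off near $a_n$ it belongs to $\operatorname{dom}T^*$, and $\mathfrak b(\phi_x,\phi_{x'})=[x,x']$. Hence $n_\pm\ge d_\pm$.

Suppose that $d_-<\infty$. Then $\mathcal X_n^-$ equals a fixed space $\mathcal X^-$ of dimension $d_-$ for large $n$. Let $f\in\operatorname{dom}T^*$ satisfy the $d_-$ linear conditions
$$\mathfrak b(\phi_x,f)=0\qquad(x\in\mathcal X^-).$$
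Lemma 8 gives times $\tau_n\to\infty$ at which $\operatorname{dist}(f(\tau_n),\mathcal X_n)\to0$ and $\phi_x(\tau_n)=x$. The conditions imply $P_{\mathcal X^-}f(\tau_n)\to0$. The decomposition $\mathfrak h=\mathcal X_n^+\oplus\mathcal X^-\oplus\mathcal X_n^\perp$ reduces $J$, so
$$\mathfrak b(f,f)=\lim_n\,[f(\tau_n),f(\tau_n)]=\lim_n|P_{\mathcal X_n^+}f(\tau_n)|^2\ge0 .$$
Thus $\mathfrak b$ is nonnegative on a subspace of codimension at most $d_-$, and $n_-\le d_-$. The same argument gives $n_+\le d_+$ when $d_+<\infty$. Hence $(n_+,n_-)=(d_+,d_-)$. ∎
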